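\documentclass[10pt,english]{smfart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,url,smfthm,amsmath,amsfonts}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Mb}{\overline{\mathcal{M}}}

\title[Logarithmic good reduction over log regular bases]{Logarithmic good reduction of abelian schemes \\ over log regular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian scheme over the interior of an excellent log regular scheme $S$ of any dimension, on which a prime $\ell$ is invertible. We show that $A$ has a projective, log smooth model over $S$ if and only if its $\ell$-adic Tate module is tamely ramified and its $p$-divisible groups become semistable after a Kummer \'etale cover and log blow-ups. Over a trait this is the theorem of Bellardini--Smeets. The $p$-adic condition is automatic in characteristic zero, for small ramification and for almost ordinary reduction. It cannot be dropped over any regular local base of dimension at least $2$ with a boundary component of positive characteristic.
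\end{abstract}

\section{Introduction}

\subsection{Notation} Let $S$ be a connected, separated, noetherian, excellent scheme with a log regular log structure, trivial exactly on the open subset $U$. For instance, $S$ may be regular and $U$ the complement of a normal crossings divisor. We call $S \setminus U$ the boundary. For an $S$-scheme $\mathcal{X}$, the functions which are invertible on $\mathcal{X}_U$ define a log scheme $\mathcal{X}^\dag$; for $\mathcal{X} = S$ this is the given one \cite[11.6]{kato}. A \emph{log modification} is a finite composite of log blow-ups. For $s \in S$, we write $R_s$ for the completion of the strict henselization of $\mathcal{O}_{S,s}$.

We assume that a prime $\ell$ is invertible on $S$, and put $n = \ell$ if $\ell$ is odd, $n = 4$ if $\ell = 2$. Let $A$ be an abelian scheme over $U$ of relative dimension $g$. We call it \emph{cohomologically tame} if $T_\ell A$ is tamely ramified at the generic points of the boundary. Let $U' \to U$ be the smallest connected Galois cover over which $A[n]$ is constant, let $\Gamma$ be its group, and let $S'$ be the normalization of $S$ in $U'$. By logarithmic purity \cite[Theorem 3.3]{moc}, $A$ is cohomologically tame if and only if $(S')^\dag \to S^\dag$ is Kummer \'etale.

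\subsection{Question} A \emph{log smooth model} of $A$ is a proper $S$-scheme $\mathcal{X}$ with $\mathcal{X}_U \cong A$, such that $\mathcal{X}^\dag$ is fs and log smooth over $S^\dag$. When $S$ is a complete trait, Bellardini and Smeets \cite{bs} proved that $A$ has a projective log smooth model if and only if it is cohomologically tame. For families of curves, the work of de Jong--Oort \cite{djo}, Mochizuki \cite{moc} and T. Saito \cite{saito} reduces the corresponding extension problems over $S$ to the generic points of the boundary. Which abelian schemes have a log smooth model when $\dim S \geq 2$? Can this also be decided in codimension one?

\subsection{Results} As far as we know, later work on the criterion of \cite{bs} has stayed over a trait, and concerns torsors \cite{ms,gl}. In higher dimension, log smooth models have been constructed starting from a map to a toroidal compactification of the Siegel space \cite[VI]{fc}, or from a log abelian variety \cite{kkn}. The difficulty is to reach such a starting point. The extension theorem for semi-abelian schemes \cite[V.6.7]{fc} holds in characteristic zero, but it fails in general by an example of Raynaud--Gabber \cite[\S 6]{djo}. On the other hand, a semi-abelian extension over a finite cover of $S$ is more than one needs:

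\begin{exem} Take Moret-Bailly's non-isotrivial family of supersingular abelian surfaces over $\mathbf{P}^1_{\overline{\mathbf{F}}_p}$ \cite{mbfam}, and pull it back to $U = \mathbf{G}_m^2 \subset S = \mathbf{A}^2$ along $(x,y) \mapsto [x:y]$. Its limit at the origin depends on the direction of approach, so it has no semi-abelian extension over any finite cover of $S$. But it extends to an abelian scheme over the blow-up of the origin, and this is a log smooth model over $S$. \end{exem}

Let $s$ be a point of residue characteristic $p > 0$. We say that $A[p^\infty]$ is \emph{semistable at} $s$ if, over $(\Spec R_s)_U$, it is an extension of a constant $p$-divisible group by a $p$-divisible group which extends to $R_s$. Our main result is a logarithmic N\'eron--Ogg--Shafarevich criterion in every dimension.

\begin{theo} \label{main} The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ has a log smooth model over $S$.
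\item[(b)] $A$ has a projective log smooth model over $S$.
\item[(c)] $A$ is cohomologically tame, and there is a log modification $T \to S'$ such that, for every prime $p$, the group $A[p^\infty]$ is semistable at all points of $T$ of residue characteristic $p$.
\item[(d)] $A$ is cohomologically tame, and there is a log modification $T \to S'$ such that $A_{U'}$ extends to a semi-abelian scheme over $T$.
\end{enumerate}
\end{theo}

Over a trait, $A_{U'}$ is semistable by Raynaud's criterion \cite[4.7]{sga7}. So (d) reduces to tameness, and we recover \cite{bs}. Tameness also suffices in many cases of higher dimension. To describe them, define a \emph{test trait at} $s$ to be a local homomorphism $R_s \to V$ to a complete discrete valuation ring with algebraically closed residue field, whose generic point lies over $U$. After a finite extension of $V$, the pullback of $A$ has semistable reduction. We denote the abelian part of this reduction by $B_V$.

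\begin{theo} \label{suffices} Let $A$ be cohomologically tame. Suppose that each boundary point $s$ with $\dim \mathcal{O}_{S,s} \geq 2$ and residue characteristic $p > 0$ satisfies one of the following conditions:
\begin{enumerate}
\item[(1)] for some test trait at $s$, the $p$-rank of $B_V$ is at least $\dim B_V - 1$;
\item[(2)] on the logarithmic stratum through $s$, the function $p$ vanishes at $s$ to order $< p$;
\item[(3)] $S$ is regular at $s$ and $e \cdot \mathrm{ord}_s(p) < p$, where $e$ is the largest ramification index of $S' \to S$ along a boundary component through $s$.
\end{enumerate}
Then $A$ has a projective log smooth model over $S$. \end{theo}

\begin{coro} Suppose that $S$ is a $\mathbf{Q}$-scheme, or that $S^\dag$ is log smooth over $\mathbf{Z}[1/\ell]$ with its trivial log structure, or that $S$ is smooth over $\mathbf{Z}_p$ with $p > 9^g$. Then every abelian scheme of relative dimension $g \geq 1$ over $U$ has a projective log smooth model $\mathcal{X}$. One can take $\mathcal{X}$ regular, with $\mathcal{X} \setminus \mathcal{X}_U$ a strict normal crossings divisor. \end{coro}

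\begin{proof} In the first two cases the generic points of the boundary have characteristic zero, so tameness is automatic. In the second case the strata are smooth over $\mathbf{Z}$, so (2) holds. In the third, take $\ell = 3$. Elements of $\mathrm{GL}_{2g}(\mathbf{F}_3)$ have order $< 9^g$, which gives both tameness and (3). Finally, a log smooth model is log regular \cite[8.2]{kato}, and we can resolve it by log blow-ups \cite[\S 5]{nizi}. \end{proof}

In general, however, the criterion of \cite{bs} does not survive in higher dimension.

\begin{theo} \label{counter} Let $S$ be regular and local of dimension $\geq 2$, with strict normal crossings boundary. If some boundary component has positive characteristic, then there is a cohomologically tame abelian scheme over $U$ with no log smooth model over $S$. \end{theo}

\begin{rema} The bound in (2) is sharp (Remark \ref{sharp}); we make no such claim for $9^g$. Theorems \ref{suffices} and \ref{counter} do not classify all bases over which tameness suffices, whereas Theorem \ref{main} applies to each of them. The implication (d) $\Rightarrow$ (c) is classical; see \cite{inoue} for a refinement in terms of log $p$-divisible groups. \end{rema}

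\subsection{Conventions} Log structures are \'etale, and log blow-ups and fibre products of log schemes are saturated. Log smooth models pull back along morphisms of log regular schemes. Every base as above has a log modification which is regular with strict normal crossings boundary \cite[\S 5]{nizi}. Artin approximation \cite{artin} is used over excellent rings, as permitted by \cite{popescu}.

\section{Proof of the main result}

We compare the conditions of Theorem \ref{main} with one more, which we call rigidity. It says that $B_V$ has no moduli as $V$ varies through a fixed point. Both (a) and (c) imply rigidity on a log modification, and rigidity gives (d). We then compactify the semi-abelian scheme canonically and, following \cite{bs}, divide by $\Gamma$ using Gabber's theorem.

We use three standard facts. In the first two, the base is noetherian, normal and integral.
\begin{enumerate}
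\item[(F1)] A homomorphism between the generic fibres of two semi-abelian schemes extends uniquely \cite[I.2.7]{fc}. In particular, semi-abelian extensions are unique, and direct factors of the generic fibre extend.
\item[(F2)] If the generic fibre of a semi-abelian scheme is abelian, a power of any symmetric ample line bundle on it extends to a relatively ample line bundle \cite[XI.1.13]{ray}. Once rigidified along the zero section, the extension is unique and cubical \cite[I.2.6]{mb}.
\item[(F3)] Given an extension $\kappa/\bar{k}$ of algebraically closed fields, call an object over $\kappa$ \emph{constant} if it comes from $\bar{k}$. Homomorphisms between constant abelian varieties, or between constant $p$-divisible groups, are constant (Chow, Dieudonn\'e--Manin). So are the smooth closed subgroups of a constant abelian variety, since their torsion points are dense.
\end{enumerate}

\subsection{Rigidity} For $s \in S$ we write $R = R_s$, with maximal ideal $\mathfrak{m}$, residue field $k$ and fraction field $K$. Put $P = \Mb_{S,\bar{s}}$, and fix a chart $P \to \mathcal{O}^{\mathrm{sh}}_{S,s}$, written $\mu \mapsto t^\mu$. The residue field $\kappa$ of a test trait contains $\bar{k}$. We say that $A$ is \emph{rigid at} $s$ if $B_V$ is constant for every test trait at $s$.

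If $A$ extends to a semi-abelian scheme over $R$, it is rigid at $s$. Rigidity is preserved by pullback along morphisms of log regular schemes. It can be checked after a finite Kummer extension of $R$, since a test trait lifts after a finite extension of $V$.

The use of the Lang--N\'eron theorem in the next lemma goes back to Grothendieck \cite[\S 4]{gro}.

\begin{lemm} \label{isogeny} Suppose that $A[n]$ is constant. There is a projective birational morphism $\widetilde{S} \to \Spec R$ from a normal scheme, which is an isomorphism over $U$, such that $A$ and its dual extend to semi-abelian schemes $\mathcal{G}$ and $\mathcal{G}^t$ over $\widetilde{S}$. Let $E$ be its closed fibre. There is an abelian variety $B_0$ over $\bar{k}$ such that the abelian part of every geometric fibre of $\mathcal{G}$ over $E$ is isogenous to a base change of $B_0$. \end{lemm}

\begin{proof} By Zarhin's trick \cite[IX.1.1]{mb}, $(A \times A^t)^4$ has a principal polarization. Over $(\Spec R)_U$ it also has a level $n$ structure. The corresponding moduli scheme has a projective compactification over which the universal family extends to a semi-abelian scheme \cite[IV.6.7, V.5.8]{fc}. Take for $\widetilde{S}$ the normalized closure of the graph of the classifying map, and apply (F1).

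The image of $\mathrm{Gal}(K^s/K)$ in $\mathrm{GL}(T_\ell A)$ is pro-$\ell$. By logarithmic purity it is a quotient of $\Hom(P^\gp,\mathbf{Z}_\ell(1))$, in which the inertia groups of the boundary components generate an open subgroup. These groups commute and act unipotently \cite[3.5, 4.7]{sga7}, so an open subgroup acts unipotently. Let $x \in E$. Taking finite parts over the henselization of $\mathcal{O}_{\widetilde{S},x}$ embeds $T_\ell \mathcal{G}_x$ in $T_\ell A$, equivariantly for a decomposition group, and that group surjects onto the Galois group of $k(x)$. Hence there is a finitely generated extension $F/\bar{k}$, containing $k(x)$, whose Galois group acts unipotently on the Tate module of the abelian part $B$ of $\mathcal{G}_x \otimes F$.

Up to isogeny, $B$ is the product of the base change of its $F/\bar{k}$-trace $B_0(x)$ and an abelian variety $B'$ with trivial trace. The group $B'(F)$ is finitely generated by the Lang--N\'eron theorem \cite{conrad}, so $T_\ell B'$ has no non-zero invariants. Unipotence forces $B' = 0$.

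Let $x'$ be a specialization of $x$, and join them by a discrete valuation ring $O \supset \bar{k}$. After enlarging $O$, the generic fibre of $\mathcal{G}_O$ is an extension of an abelian variety isogenous to $B_0(x)$ by a split torus. This torus extends to a closed subtorus of $\mathcal{G}_O$ \cite[I.2.9]{fc}. By (F1), the quotient is an abelian scheme isogenous to $B_0(x) \otimes O$. So $B_0(x)$ and $B_0(x')$ are isogenous, and we conclude since $E$ is connected. \end{proof}

\begin{lemm} \label{criteria} A cohomologically tame $A$ is rigid at $s$ in each of the following cases:
\begin{enumerate}
\item[(1)] $k$ has characteristic zero;
\item[(2)] $k$ has characteristic $p$, and some $B_V$ has $p$-rank at least $\dim B_V - 1$;
\item[(3)] $k$ has characteristic $p$, and $A[p^\infty]$ is semistable at $s$.
\end{enumerate}
\end{lemm}

\begin{proof} Passing to $S'$, we may assume that $A[n]$ is constant. Every test trait lifts to $\widetilde{S}$, so $B_V = B_{0,\kappa}/N$ for a finite subgroup scheme $N$. In characteristic zero $N$ is smooth, hence constant. In characteristic $p$ it is the product of an \'etale, a connected multiplicative and a local-local group, and the first two factors are constant. By (F3), so is the third, provided that the local-local part of $B_V[p^\infty]$ is constant. We check this in the two remaining cases.

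In case (2), the hypothesis holds for $B_0$, hence for all $B_V$. The local-local part is then either zero or the unique such group of dimension $1$ and height $2$.

In case (3), let $F = \Frac V$, enlarged so that $A_F$ is semistable. There are two $p$-divisible groups $H_1$, $H_2$ over $V$ whose generic fibres are subgroups of $A_F[p^\infty]$ with quotient a power of $\mathbf{Q}_p/\mathbf{Z}_p$. The first comes from $R$, by hypothesis. The second is the $p$-divisible group of the Raynaud extension of $A_F$ \cite[III.7.3]{fc}. Passage to the generic fibre is fully faithful on $p$-divisible groups over $V$, by Tate \cite{tate} and de Jong \cite{dj}. Since a connected group has no non-zero map to an \'etale one, the inclusion of $(H_1^0)_F$ in $A_F[p^\infty]$ factors through a homomorphism $H_1^0 \to H_2^0$. By symmetry this is an isomorphism. The special fibre of $H_1^0$ is constant, and that of $H_2^0$ has the same local-local part as $B_V[p^\infty]$. \end{proof}

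\subsection{Semi-abelian extensions}

\begin{prop} \label{extension} Suppose that $S$ is regular and $A[n]$ is constant.
\begin{enumerate}
\item[(1)] If $k$ has characteristic $p$ and $p \notin \mathfrak{m}^p$, then $A$ is rigid at $s$.
\item[(2)] If $A$ is rigid at every point, then it extends to a semi-abelian scheme over $S$.
\end{enumerate}
\end{prop}

\begin{proof} Fix a boundary point $s$ and a polarization of $A$, and use the notation of Lemma \ref{isogeny}. The map $\widetilde{S} \to \Spec R$ is an isomorphism outside a closed subset of $\Spec R$ of codimension $\geq 2$. By Zariski--Nagata purity, $\widetilde{S}$ is simply connected, and hence so is $E$.

By the lemma, the toric rank of $\mathcal{G}$ is constant along $E$. So on each infinitesimal neighbourhood of $E$, the group $\mathcal{G}$ is an extension of an abelian scheme by a torus \cite[I.2.11]{fc}. The character sheaf of the torus is constant modulo every positive integer, hence is a constant lattice $X$. In the same way $\mathcal{G}^t$ gives a lattice $Y$. The two abelian parts are dual to each other, and the polarization induces a polarization on them, as well as an injection $\phi: Y \to X$ of finite index \cite[II, \S 2]{fc}. Grothendieck's existence theorem now gives a polarized abelian scheme $\mathcal{B}$ over $\widetilde{S}$, and homomorphisms
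$$c: X \to \mathcal{B}^t(\widetilde{S}), \qquad c^t: Y \to \mathcal{B}(\widetilde{S})$$
describing the two formal extensions. Each $B_V$ is a geometric fibre of $\mathcal{B}$.

(1) The generic fibre $\mathcal{B}_K$ extends to an abelian scheme over a largest open subset of $\Spec R$, which contains all points of codimension one. Suppose that its complement has a generic point $\mathfrak{q}$. Then $\mathcal{B}_K$ extends to the punctured spectrum of $R_\mathfrak{q}$. If $p \notin \mathfrak{q}$, it extends to $R_\mathfrak{q}$ by purity in characteristic zero \cite[\S 4]{gro}. If $p \in \mathfrak{q}$, then $p \notin \mathfrak{q}^p R_\mathfrak{q}$, because $\mathfrak{q}^{(p)} \subset \mathfrak{m}^p$ \cite[38.3]{nagata}. Vasiu and Zink \cite[Corollary 4]{vz} proved that abelian schemes extend from the punctured spectrum of such a regular local ring of dimension $\geq 2$. Both cases contradict the choice of $\mathfrak{q}$. So $\mathcal{B}$ comes from $R$ by (F1), and $A$ is rigid at $s$.

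(2) Every point of $E$ is the centre of a test trait. By rigidity and (F3), the geometric fibres of $\mathcal{B}$ over $E$ are constant, together with their polarizations and level structures. Since $\widetilde{S}$ is simply connected, $\mathcal{B}$ has a level $n$ structure, and we get a map from $\widetilde{S}$ to a fine moduli scheme over $R$ \cite[Chapter 7]{git}. It sends each point of $E$ to a closed point, so it contracts $E$. It therefore factors through an affine open subset, and hence through $\Spec \Gamma(\widetilde{S},\mathcal{O}) = \Spec R$. Thus $\mathcal{B}$ comes from a polarized abelian scheme $B$ over $R$. As $R$ is regular, $B(K) = B(R)$ and $B^t(K) = B^t(R)$ \cite[8.4/6]{blr}, so $c$ and $c^t$ also come from $R$.

It remains to descend the periods. Let $\Spf R_\alpha$ run through the non-empty connected affine open subsets of the completion of $\widetilde{S}$ along $E$ which lie in an affine open subset of $\widetilde{S}$. The $R_\alpha$ are normal domains containing $R$, and $\varprojlim R_\alpha = R$ by the theorem on formal functions. This implies:
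\begin{enumerate}
\item[$(*)$] a compatible family of elements of the fields $\Frac R_\alpha$ which is algebraic over $K$ comes from $K$.
\end{enumerate}
Indeed, after multiplication by a non-zero element of $R$ the family is integral over $R$, so it lies in $\varprojlim R_\alpha$.

We use the equivalence between polarized degenerations and degeneration data \cite[II.6.2, III.7.1, III.7.2]{fc}, which is compatible with these extensions of rings. The datum of $\mathcal{G}$ over $R_\alpha$ consists of the base change of the polarized $B$ and of $(X,Y,\phi,c,c^t)$, together with a trivialization $\tau_\alpha$, over $\Frac R_\alpha$, of the pullback of the inverse Poincar\'e biextension along $c^t \times c$. After choosing bases for the underlying invertible $R$-modules, each $\tau_\alpha(y,\chi)$ is a compatible family of non-zero scalars. For $y \neq 0$, positivity says that $\tau_\alpha(y,\phi(y))$ lies in the radical of $\mathfrak{m}R_\alpha$, so it comes from $\mathfrak{m}$. By symmetry and bimultiplicativity, a power of each $\tau_\alpha(y,\chi)$ comes from $K$. By $(*)$, so does $\tau_\alpha(y,\chi)$.

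We have obtained a degeneration datum over $R$. It defines a polarized semi-abelian scheme $G$ over $R$, compatibly isomorphic to $\mathcal{G}$ over the $R_\alpha$. The scheme of polarized isomorphisms from $G_K$ to $A_K$ is finite over $K$, so it has a $K$-point by $(*)$. Hence $G$ extends $A$.

By Artin approximation, $A$ extends to a semi-abelian scheme over an \'etale neighbourhood of $s$. As $s$ varies, these extensions carry a descent datum by (F1), and it is effective by (F2). \end{proof}

\subsection{Log smooth models give rigidity}

\begin{prop} \label{necessity} If $A$ has a log smooth model $\mathcal{X}$ over $S$, then $A$ is rigid at every point of some log modification of $S$. \end{prop}

\begin{proof} By the lemma in the appendix, we may assume that $\mathcal{X}^\dag \to S^\dag$ induces injections on the stalks of $\Mb^\gp$. We show that $A$ is then rigid at any $s \in S$. We may replace $S$ by $\Spec R$.

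Let $V$ be a test trait with uniformizer $\pi$ and fraction field $F$, such that $A_F$ is semistable. Let $\mathcal{N}$ be the N\'eron model of $A_F$, and let $V'$ be the strict henselization of $\mathcal{N}$ at the generic point of $\mathcal{N}^0_\kappa$. It also has uniformizer $\pi$. By properness, the tautological point of $A$ extends to $h: \Spec V' \to \mathcal{X}$. Let $\bar{x}$ be the image of the closed point, put $Q = \Mb_{\mathcal{X},\bar{x}}$, and let $\theta: P^\gp \hookrightarrow Q^\gp$ be the natural map. Choose a chart $q \mapsto z^q$ modelled on $Q$, on a small affine \'etale neighbourhood $\mathcal{X}^\circ$ of $\bar{x}$, and lift $h$ to $\mathcal{X}^\circ$. Let $w(q)$ be the valuation of $h^*z^q$; it is positive for $q \in Q \setminus \{0\}$. For $\mu \in P$ we have
$$t^\mu = u(\mu)z^{\theta(\mu)} \text{ on } \mathcal{X}^\circ, \qquad t^\mu = \varepsilon(\mu)\pi^{w(\theta(\mu))} \text{ in } V,$$
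where $u$ and $\varepsilon$ are homomorphisms from $P^\gp$ to the respective groups of units.

Let $\zeta$ be the universal point of the $V$-torus $\Hom(Q^\gp,\mathbf{G}_m)$. Consider the closed subscheme $\mathcal{W}$ of $\mathcal{X}^\circ \times_R \Hom(Q^\gp,\mathbf{G}_m)$ defined by
\begin{equation} \label{W} z^q = \pi^{w(q)}\zeta(q) \quad (q \in Q), \qquad u(\mu)\zeta(\theta(\mu)) = \varepsilon(\mu) \quad (\mu \in P^\gp). \end{equation}
Give every $V$-scheme the log structure pulled back from $\pi^{\mathbf{N}}$. Then $\mathcal{W}$ represents the log morphisms to $(\mathcal{X}^\circ)^\dag$ over $S^\dag$ which send each $z^q$ to a unit multiple of $\pi^{w(q)}$ in the log structure. This last condition is insensitive to nilpotent thickenings. The lifting property which defines log smoothness therefore shows that $\mathcal{W}$ is smooth over $V$.

On the special fibre, the first equations in (\ref{W}) become $z^q = 0$ for $q \neq 0$. Since $\theta$ is injective and $\kappa^\times$ is divisible, the reduction of $\varepsilon$ extends to a character of $Q^\gp$. Translating $\zeta$ by this character replaces $\varepsilon$ by $1$ in the remaining equations. Hence $\mathcal{W}_\kappa \cong W \otimes_{\bar{k}} \kappa$ for a smooth $\bar{k}$-scheme $W$.

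The map $\mathcal{W}_F \to A_F$ extends to $\mathcal{W} \to \mathcal{N}$ by the N\'eron property. The point $h$ lifts to $\mathcal{W}(V')$, and its image in $\mathcal{N}(V')$ is the tautological point. So $W_\kappa \to \mathcal{N}_\kappa$ has a section over the separable closure of the function field of $\mathcal{N}^0_\kappa$. In particular it is smooth at some point above $\mathcal{N}^0_\kappa$. Replacing $W$ by a connected component, we get a generically smooth map $W_\kappa \to \mathcal{N}_\kappa^0 \to B_V$.

Choose a point of $W(\bar{k})$ at which this map is smooth, and finitely many smooth curves in $W$ through this point whose tangents span the tangent space. Let $J$ be the product of the Jacobians of their smooth completions. We obtain a homomorphism $J_\kappa \to B_V$ with surjective differential. Its kernel is smooth, hence constant by (F3). So $B_V$ is constant. \end{proof}

\subsection{A canonical compactification} The following statement takes the place of K\"unnemann's models \cite{ku} in \cite{bs}. We use Mumford's construction with an infinite polyhedron. This technique is well established: see \cite{an} for one parameter, and the survey \cite{egs} for several. Compactifications of semi-abelian N\'eron models with boundary of codimension two are studied in \cite{mn}.

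\begin{theo} \label{compact} Suppose that $A$ extends to a semi-abelian scheme $f: G \to S$. Let $\mathcal{L}_0$ be a rigidified, relatively ample line bundle on $G$, and put $\mathcal{L} = \mathcal{L}_0 \otimes [-1]^*\mathcal{L}_0$. Then
$$\mathcal{P} = \Proj_S \bigoplus_{d \geq 0} f_*\mathcal{L}^{d}$$
is a projective log smooth model of $A$. It contains $G$ as an open subscheme with complement of codimension $\geq 2$. If $S$ is regular, $\mathcal{P}$ is flat over $S$ with geometrically reduced fibres. \end{theo}

\begin{proof} In the first four steps we work over $R = R_s$.

\emph{Step 1: the degeneration datum.} Let $\widetilde{G}$ be the Raynaud extension of $G$, with abelian part $B$ and character lattice $X$. Thus $\widetilde{G} = \Spec_B \bigoplus_{\chi \in X} \mathcal{O}_\chi$. We identify the period lattice $Y$ with a subgroup of finite index in $X$, by means of $\mathcal{L}$. The bundle on $\widetilde{G}$ induced by $\mathcal{L}_0$ descends to an ample bundle $M_0$ on $B$, and we use $M = M_0 \otimes [-1]^*M_0$ for $\mathcal{L}$.

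By \cite[II.6.2; III, \S\S 2--3]{fc}, $Y$ acts on the algebra $\bigoplus_{d,\chi} (M^d \otimes \mathcal{O}_\chi)_K$, covering translations of $B$. An element $y$ carries $M^d \otimes \mathcal{O}_\chi$ onto $I_y^d I_{y,\chi} M^d \otimes \mathcal{O}_{\chi + dy}$. Here $I_y$ and $I_{y,\chi}$ are invertible fractional ideals of $R$, the latter is bimultiplicative, $I_{y+y'} = I_yI_{y'}I_{y,y'}$, and $I_{y,y} \subset \mathfrak{m}$ for $y \neq 0$. Our choice of $M$ gives $I_y = I_{-y}$, so $I_y^2 = I_{y,y}$.

Since $G_U$ is abelian, the ideals $I_{y,y}$ are trivial over $U$ \cite[III.5.11]{fc}. By normality, so are all $I_y$ and $I_{y,\chi}$. Hence $I_y = (t^{a(y)})$ and $I_{y,\chi} = (t^{b(y,\chi)})$, where $b$ extends to a symmetric bilinear map $X_\mathbf{R} \times X_\mathbf{R} \to P^\gp_\mathbf{R}$ and $a(x) = b(x,x)/2$. Let $C \subset P_\mathbf{R}^\gp$ be the cone spanned by $P$, and let $v_1,\dots,v_r$ be the primitive generators of the rays of its dual. The rational forms $b_i = v_i \circ b$ are positive semi-definite, and their sum is positive definite.

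\emph{Step 2: a polyhedron.} Put
$$\Delta = \{(x,\mu) \in X_\mathbf{R} \times P_\mathbf{R}^\gp \ : \ \mu + b(y,x) + a(y) \in C \text{ for all } y \in Y\}.$$
It is stable under the action $y \cdot (x,\mu) = (x + y, \mu + b(y,x) + a(y))$ of $Y$. It is given by the inequalities
$$v_i(\mu) \geq h_i(x) := \max_{y \in Y} \left(-b_i(y,x) - b_i(y,y)/2\right).$$
The expression in brackets depends only on $y$ modulo the radical of $b_i$. So finitely many $y$ suffice on any bounded set of $x$, and $h_i = 0$ near $0$. We deduce the following.
\begin{enumerate}
\item[(i)] $\Delta$ is locally a rational polyhedron. It projects onto $X_\mathbf{R}$, coincides with $X_\mathbf{R} \times C$ near the origin, and has finitely many vertices modulo $Y$.
\item[(ii)] Its recession cone is $0 \times C$, which contains no line. Hence each face contains a vertex, and the tangent cone at a vertex $\nu$ is spanned by $0 \times C$ and the vectors $\nu' - \nu$, for $\nu'$ a vertex.
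\item[(iii)] Each facet is a $Y$-translate of some $\Delta \cap \{v_i(\mu) = 0\}$, which contains the origin.
\end{enumerate}

For a face $\Phi$, let $Q_\Phi \supset P$ be the monoid of elements of $X \oplus P^\gp$ in the tangent cone along $\Phi$. The schemes $Z_\Phi = \Spec R \otimes_{\mathbf{Z}[P]} \mathbf{Z}[Q_\Phi]$ glue to a separated scheme $Z$. As $Q_\Phi^\gp/P^\gp = X$ is torsion free, $Z$ is log smooth over $R$ \cite[3.5]{katolog}, and in particular normal. By (i) we have $Q_\Phi + P^\gp = X \oplus P^\gp$. So the log structure is trivial exactly over $U$, and is that of $Z^\dag$. The faces containing the origin give an open subscheme of $Z$, which is the torus $\mathcal{T} = \Spec R[X]$.

Let $\widetilde{\mathcal{P}} = \widetilde{G} \times^{\mathcal{T}} Z$. Locally on $B$ it is isomorphic to $B \times_R Z$. It is integral and contains $\widetilde{G}$ as an open subscheme. If $m \geq 1$ is such that $m\Delta$ has integral vertices, then
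$$\widetilde{\mathcal{P}} = \Proj_B \bigoplus_{m \mid d} \ \sum_{(\chi,\mu) \in d\Delta \cap (X \oplus P^\gp)} t^\mu M^d \otimes \mathcal{O}_\chi.$$
This algebra is stable under $Y$. So $Y$ acts on $\widetilde{\mathcal{P}}$ and on the line bundle $\mathcal{O}(m)$, which extends the pullback of $M^m$ to $\widetilde{G}$. By (iii), the complement $\widetilde{D}$ of $\bigcup_y y\widetilde{G}$ in $\widetilde{\mathcal{P}}$ has codimension $\geq 2$.

\emph{Step 3: relative completeness.} We check that $(\widetilde{\mathcal{P}},\mathcal{O}(m))$ is a relatively complete model \cite[III.3.1]{fc} for the datum of $(G,\mathcal{L}^m)$. The contracted product provides the action of $\widetilde{G}$ on $\widetilde{\mathcal{P}}$ and on $\mathcal{O}(m) \otimes M^{-m}$. By (i) and (ii), the $Y$-translates of finitely many $\widetilde{G}$-stable charts $\widetilde{G} \times^\mathcal{T} Z_\nu$ cover $\widetilde{\mathcal{P}}$. All $M^m \otimes \mathcal{O}_\chi$ are ample on $B$, so the non-vanishing loci of homogeneous global sections of the above algebra form a basis of the topology.

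The valuative condition remains. Take a valuation of the function field of $\widetilde{G}$ which is non-negative on $R$, and trivialize the torsor $\widetilde{G} \to B$ near its centre on $B$. The values of the monomials define a homomorphism $\lambda$ from $X \oplus P^\gp$ to an ordered group, non-negative on $P$. We extend it $\mathbf{Q}$-linearly. We must show that the valuation has a centre on $\widetilde{\mathcal{P}}$ if and only if
\begin{equation} \label{val} \text{for each } \chi \in X \text{ there is } y \in Y \text{ with } \lambda(\chi,b(y,\chi)) \geq 0. \end{equation}
By (ii), there is a centre if and only if $\lambda$ attains a minimum on the set of vertices. On the orbit of a vertex $(x,\mu)$, the function $\lambda - \lambda(x,\mu)$ is
$$F_x(y) = \lambda(y, b(y,x) + a(y)).$$

Suppose that $F_x \geq 0$ on $Y$ for some vertex. Given $\chi$, choose $N \geq 1$ with $N\chi \in Y$ and put $x' = x + N\chi/2$. Then $\lambda(\chi,b(x',\chi)) = F_x(N\chi)/N \geq 0$. So (\ref{val}) holds with $y$ a suitable positive or negative multiple of $x'$.

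Conversely, assume (\ref{val}). Embed the image of $\lambda$ in a lexicographically ordered real vector space of finite dimension, and write $\lambda = (\lambda_1,\lambda_2,\dots)$. Let $P_j$ be the face of $P$ on which $\lambda_1,\dots,\lambda_j$ vanish. Let $Y_j \subset Y$ be the common radical of those $b_i$ for which $v_i(P_j) = 0$. Thus $Y_0 = Y$, and $y \in Y_j$ if and only if $a(y) \in P_j$. For $y \in Y_j$, the map $b(\cdot,y)$ takes values in the span of $P_j$. Applying (\ref{val}) to $\chi = \pm y$ shows that $\lambda_1,\dots,\lambda_j$ kill $(y,0)$. So the first $j$ components of $F_x$ are invariant under translation by $Y_j$.

On a coset of $Y_{j-1}$, the $j$-th component of $F_x$ has quadratic part $\lambda_j \circ a$. On the span of $P_{j-1}$, the form $\lambda_j$ is a non-negative combination of the $v_i$. So this quadratic part is semi-definite with rational radical, and therefore positive definite on $(Y_{j-1}/Y_j)_\mathbf{R}$. Hence the $j$-th component attains its minimum on the coset, along finitely many cosets of $Y_j$. By induction on $j$, the function $F_x$ attains a minimum. As there are finitely many orbits of vertices, so does $\lambda$.

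\emph{Step 4: the quotient.} Mumford's construction \cite[III, \S\S 4--5]{fc} gives a projective $R$-scheme $\mathcal{P}'$ with an ample line bundle. Its formal completion is the \'etale quotient by $Y$ of that of $\widetilde{\mathcal{P}}$. The closed subset $D$ which corresponds to $\widetilde{D}$ has complement $G_R$, and the line bundle restricts to $\mathcal{L}^m$. Comparing complete local rings at closed points, we see that $\mathcal{P}'$ is normal and that $D$ has codimension $\geq 2$. So sections of powers of $\mathcal{L}^m$ extend from $G_R$ to $\mathcal{P}'$. By flat base change, $\mathcal{P}' = \mathcal{P} \times_S \Spec R$.

\emph{Step 5: back to $S$.} By faithfully flat descent, $\mathcal{P} \times_S \Spec \mathcal{O}_{S,s}$ is normal and projective, contains $G$ with complement of codimension $\geq 2$, and carries an ample extension of a power of $\mathcal{L}$. Since $S$ is excellent, it spreads out to a scheme with the same properties over a neighbourhood of $s$. These properties identify that scheme with the restriction of $\mathcal{P}$. So they hold for $\mathcal{P}$ over $S$, and $\mathcal{P}_U = A$ because $A$ is proper over $U$.

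Put $O = \mathcal{O}_{S,s}^{\mathrm{sh}}$. By Step 4, the complete local ring of $\mathcal{P}_O$ at any closed point is $O$-isomorphic to a complete local ring of
$$\mathbf{A}^{\dim B_k} \times \Spec O \otimes_{\mathbf{Z}[P]} \mathbf{Z}[Q_\nu]$$
for some vertex $\nu$. By Artin approximation \cite[2.6]{artin}, the two pointed $O$-schemes have a common \'etale neighbourhood. On both sides the log structure is determined by the preimage of $U$. Hence $\mathcal{P}^\dag$ is fs and log smooth over $S^\dag$.

Finally, if $S$ is regular then $P = \mathbf{N}^r$. The $h_i$ have integral slopes, so $Q_\nu = \{(\chi,\mu) : \mu \geq h_\nu(\chi)\}$ for a positively homogeneous map $h_\nu: X \to \mathbf{Z}^r$. The monomials $e_\chi$ with exponent $(\chi,h_\nu(\chi))$ form a basis of $O \otimes_{\mathbf{Z}[P]} \mathbf{Z}[Q_\nu]$ over $O$, and $e_\chi^j = e_{j\chi}$ for $j \geq 1$. So this algebra is flat. Its geometric fibres are $X$-graded without homogeneous nilpotents, hence reduced. \end{proof}

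\subsection{Conclusion} We use Gabber's theorem \cite[Theorem 1.1]{it} in the following form. Let $\mathcal{P}$ be a projective $S$-scheme with $\mathcal{P}^\dag$ fs and log smooth over $S^\dag$. Let a finite group $\Gamma$ act on $\mathcal{P}$ over $S$, freely on $\mathcal{P}_U$, and assume that the stabilizer of each geometric point has order invertible in its residue field. Then there is an equivariant projective modification $\mathcal{P}_1 \to \mathcal{P}$, which is an isomorphism over $U$, such that $(\mathcal{P}_1/\Gamma)^\dag$ is fs and log smooth over $S^\dag$.

\begin{proof}[End of proof of Theorem \ref{main}] Clearly (b) implies (a). Assume (a). Nakayama's theorem \cite[Corollary 0.1.1]{nak}, applied at the generic points of the boundary, shows that $A$ is cohomologically tame. Pulling the model back to $S'$ and applying Proposition \ref{necessity}, we find a log modification $T \to S'$ at every point of which $A$ is rigid. Condition (c) gives the same conclusion, by Lemma \ref{criteria}(3). In both cases we may make $T$ regular, and Proposition \ref{extension}(2) gives (d).

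Assume (d), and let $G$ be the semi-abelian scheme over $T$. Over the interior of $\Spec R_t$, for $t \in T$, the group $A[p^\infty]$ is an extension of $Y \otimes \mathbf{Q}_p/\mathbf{Z}_p$ by the $p$-divisible group of the Raynaud extension \cite[III.5.11, III.7.3]{fc}. This gives (c).

To prove (b), replace $T$ by the fibre product over $(S')^\dag$ of its $\Gamma$-conjugates. Then $\Gamma$ acts on $T$, and on $G$ by (F1). By (F2), $G$ has a rigidified, relatively ample line bundle; let $\mathcal{L}_0$ be the tensor product of its conjugates. Then $\Gamma$ acts on the scheme $\mathcal{P}$ which Theorem \ref{compact} provides over $T$. As $T \to S$ is projective and log \'etale, $\mathcal{P}$ is projective and log smooth over $S$. The action is free on $\mathcal{P}_U = A_{U'}$. The stabilizers lie in inertia groups of the Kummer \'etale cover $S' \to S$, so their orders are invertible. Gabber's theorem yields the projective log smooth model $\mathcal{P}_1/\Gamma$ of $A$. \end{proof}

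\section{When does tameness suffice?}

\begin{proof}[Proof of Theorem \ref{suffices}] Let $T \to S'$ be a log modification with $T$ regular. By Proposition \ref{extension}(2) and Theorem \ref{main}, it is enough to show that $A$ is rigid at every $t \in T$. Let $s$ be the image of $t$ in $S$. If $s \in U$ or $\dim \mathcal{O}_{S,s} = 1$, then $A$ extends to a semi-abelian scheme over the local rings of $S'$ above $s$, so it is rigid at $t$. If $s$ has characteristic zero or satisfies (1), we apply Lemma \ref{criteria}.

Assume (2). The map $T \to S$ is a composite of a Kummer \'etale cover and log blow-ups, so the stratum through $t$ is smooth over the stratum through $s$. The order of vanishing of $p$ on these strata is therefore the same at $t$ as at $s$. Hence $p \notin \mathfrak{m}_t^p$, and Proposition \ref{extension}(1) applies.

Assume (3). Let $t_i$ be equations for the boundary components of $\Spec R_s$, and let $e_i \leq e$ be the ramification indices along them. By Abhyankar's lemma, $A[n]$ becomes constant over the interior of the regular local ring $R_1 = R_s[t_i^{1/e_i}]$. Its maximal ideal satisfies $\mathfrak{m}_1^p \cap R_s \subset \mathfrak{m}^{\lceil p/e \rceil}$, so $p \notin \mathfrak{m}_1^p$. By Proposition \ref{extension}(1), $A$ is rigid over $R_1$, hence at $s$, hence at $t$. \end{proof}

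As in the examples of Raynaud--Gabber and Vasiu--Zink \cite{vz}, our counterexample is obtained from the quotient of an abelian scheme by a finite subgroup which does not extend. We use an explicit model of $\mu_p^2$, of the kind produced by N\'eron blow-ups, and arrange that no log modification removes the indeterminacy.

\begin{proof}[Proof of Theorem \ref{counter}] Write $S = \Spec O$. Choose regular parameters $t_1,\dots,t_d$ such that the boundary is $t_1 \cdots t_r = 0$ and $t_1$ divides the residue characteristic $p$. Choose $e \geq 4p$ prime to $p$, and put $O_1 = O[\theta]/(\theta^e - t_1)$. Then $S_1 = \Spec O_1$ is regular, local and Kummer \'etale over $S$. Let $U_1$ be its interior. Put $\alpha = t_2 - \theta$ and $\beta = \theta^2$, so that $\beta^{2p}$ divides $p$.

In the coordinate ring $O_1[1/\beta][\xi_1,\xi_2]/(\xi_1^p - 1,\xi_2^p - 1)$ of $\mu_p^2$, define $x$, $w$ and $y$ by
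$$\xi_1 = 1 + \beta x, \qquad \xi_2 = 1 + \beta w, \qquad w = \alpha x + \beta y.$$
Let $\Lambda$ be the free $O_1$-module spanned by the $x^iy^j$ with $0 \leq i,j < p$. We have
$$x^p = -\sum_{0 < i < p} \binom{p}{i}\beta^{i-p}x^i,$$
and the same relation for $w$. So $x^p$ and $w^p$ lie in $\beta^{p+1}\Lambda$. Since $w^p - \alpha^px^p - \beta^py^p \in p\Lambda$, we get $y^p \in \beta\Lambda$. These relations show that $\Lambda = O_1[x,y]$. The comultiplication is
$$x \mapsto x \otimes 1 + 1 \otimes x + \beta\, x \otimes x, \qquad y \mapsto y \otimes 1 + 1 \otimes y + w \otimes w - \alpha\, x \otimes x.$$
The counit kills $x$ and $y$, and the inverse is multiplication by $p - 1$. Hence $H = \Spec \Lambda$ is a finite flat commutative group scheme over $O_1$. By Raynaud's theorem \cite[3.1.1]{bbm}, it embeds in an abelian scheme $\mathcal{A}$ over $O_1$. Let $N \subset H_{U_1} = \mu_p^2$ be the subgroup $w = 0$, and put
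$$A_1 = \mathcal{A}_{U_1}/N, \qquad A = \mathrm{Res}_{U_1/U} A_1.$$
The module $T_\ell A_1 = T_\ell \mathcal{A}$ is unramified on $S_1$, and $S_1 \to S$ is tame. So the abelian scheme $A$ is cohomologically tame.

Suppose that $A$ has a log smooth model. By Proposition \ref{necessity}, $A_{U_1}$ is rigid at every point of a log modification $T \to S_1$. By (F3), so is its direct factor $A_1$.

Let $O_2$ be the local ring of the blow-up of $(\theta,t_2)$ at the generic point of the locus $\theta = 0$, $t_2/\theta = 1$. It is regular with parameters $\theta$ and $\alpha/\theta$. Each $t_i$ is a unit times a power of $\theta$ in $O_2$. Every non-empty ideal of $\mathbf{N}$ is principal, so $\Spec O_2 \to S_1$ lifts through any log blow-up, and hence to $T$. Let $t \in T$ be the image of the closed point. The order valuation of $O_2$ gives a test trait $V$ at $t$, in which $\alpha/\beta$ is a unit whose residue $\lambda$ is transcendental over $k(t)$.

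The closure $N_V$ of $N$ in $H_V$ is flat of order $p$, and lies in the subscheme $y + (\alpha/\beta)x = 0$. Comparing lengths, $N_\kappa$ is the subscheme $y + \lambda x = 0$ of $H_\kappa = \Spec \kappa[x,y]/(x^p,y^p)$, which is not constant. But the reduction of $A_1$ is $\mathcal{A}_\kappa/N_\kappa$, and it is constant by rigidity. So the kernel $N_\kappa$ of the quotient map is constant by (F3), a contradiction. \end{proof}

\begin{rema} \label{sharp} Take $S = \Spec W(\overline{\mathbf{F}}_p)[p^{1/p}][[t]]$, with boundary $t = 0$. Here $p$ has order exactly $p$ on the closed stratum. Vasiu and Zink \cite[Theorem 28(i)]{vz} construct an abelian scheme on the punctured spectrum which does not extend to $S$. Let $A$ be its restriction to $U$. Then $S' = S$, and all log modifications of $S$ are trivial. A semi-abelian extension of $A$ would be abelian away from the closed point, hence everywhere, because the ideals $I_{y,y}$ are principal. By Theorem \ref{main}, $A$ has no log smooth model. So the bound in Theorem \ref{suffices}(2) cannot be improved. \end{rema}

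\section*{Appendix: injectivity after log blow-ups}

The proof of Proposition \ref{necessity} relies on a weak form of exactification by log blow-ups (compare \cite[III.2.6]{ogus}). We give the argument since we need it globally on $S$.

\vskip 10pt
\noindent \textbf{\textit{Lemma. --- }} \textit{Let $\mathcal{X}$ be a noetherian fs log scheme over $S^\dag$. There is a log modification $T \to S$ such that $\Mb^\gp_{T,t} \to \Mb^\gp_{\mathcal{X}_T,y}$ is injective for every geometric point $y$ of the base change $\mathcal{X}_T$, with image $t$ in $T$.}
\vskip 10pt

\begin{proof} We may assume that $S$ is regular, and that its boundary has strict normal crossings, with $m$ components. For a geometric point $x$ of $\mathcal{X}$, these define a map $\theta_x: \mathbf{Z}^m \to \Mb^\gp_{x}$. The monoids $P'_x = \theta_x^{-1}(\Mb_{x})$ are finitely generated, and only finitely many occur. Choose a finite set $\Omega \subset \mathbf{Z}^m$ containing generators of each of them. Write each $\omega \in \Omega$ as $\omega^+ - \omega^-$ with $\omega^\pm \in \mathbf{N}^m$, and obtain $T$ by blowing up the log ideals $(\omega^+,\omega^-)$ in turn.

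Let $y$ lie over $x$ and $t$. The map $\mathbf{Z}^m \to \Mb_t^\gp$ is surjective. Let $P_t$ be the preimage of $\Mb_t$; it contains $\omega$ or $-\omega$ for each $\omega \in \Omega$. The maps from $\Mb_t$ and $\Mb_x$ to $\Mb_y$ are local. Suppose that $\omega \in P'_x$ and $-\omega \in P_t$. Then $\omega$ dies in the sharp monoid $\Mb_y$, hence in $\Mb_t$, so $\omega \in P_t$. This shows that $P'_x \subset P_t$, and in particular $\ker \theta_x \subset P_t^\times$.

By the description of log blow-ups on charts, $\Mb_y$ is the quotient of the saturation of $\Mb_x + \theta_x(P_t) \subset \Mb_x^\gp$ by a face. If $q + \theta_x(\mu)$ lies in this face, with $q \in \Mb_x$ and $\mu \in P_t$, then both summands die in $\Mb_y$. By locality, $q = 0$ and $\mu \in P_t^\times$. So an element of $\mathbf{Z}^m$ which dies in $\Mb_y^\gp$ has a positive multiple in $P_t^\times + \ker\theta_x = P_t^\times$. It then dies in the torsion free group $\Mb_t^\gp$. \end{proof}

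\end{document}
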